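\documentclass[10pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Sums of unit fractions from random sets of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which integers are sums of distinct unit fractions with denominators in a random subset of $\{1,\dots,n\}$. For example, the threshold density for representing $1$ is $1/\log n$, and the probability inside the critical window is given by Landau's distribution. For the full set $\{1,\dots,n\}$ our result closes the gap in Croot's answer to a question of Erd\H{o}s and Graham: the correct constant is $1/2$.
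\end{abstract}
\maketitle

\section{Introduction}
For a finite set $A$ of positive integers write $R(A)=\sum_{a\in A}1/a$, and say that $A$ \emph{represents} $r$ if $R(S)=r$ for some $S\subset A$. Erd\H{o}s and Graham \cite{EG} asked which integers are represented by $\{1,\dots,n\}$, and how large a set must be in order to represent $1$. For the first question, Croot \cite{C1} showed that the represented integers stop at
\begin{equation}\label{croot}
\Big\lfloor H_n-c_n\frac{(\log\log n)^2}{\log n}\Big\rfloor,\qquad \frac12+o(1)\le c_n\le \frac92+o(1),
\end{equation}
where $H_n$ is the harmonic number. For the second, after work of Croot \cite{C2} and Bloom \cite{B}, Liu and Sawhney \cite{LS} proved that $A\subset\{1,\dots,n\}$ represents $1$ if $R(A)\ge(\log n)^{4/5+\epsilon}$ and $n$ is large.

We answer both questions for random sets. Let $B(n,\delta)$ be the model in which the events $a\in A$, for $1\le a\le n$, are independent and have probability $\delta$. Put
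$$\Delta=\frac{\delta\,\log^2(\delta^{-1}\log n)}{2\log n},\qquad \eta=\frac{\log\log\log n}{\log\log n}.$$

\begin{theorem}\label{TH1}
There is an absolute constant $C$ such that, uniformly for $(\log n)^{-2}\le\delta\le1$, the following holds with probability $1-O(1/\log n)$ in $B(n,\delta)$.
\begin{enumerate}[(i)]
\item $A$ represents no integer $r>R(A)-(1-C\eta)\Delta$.
\item $A$ represents every integer $r$ with $1\le r\le R(A)-(1+C\eta)\Delta$.
\end{enumerate}
\end{theorem}

When $\delta=1$ there is no randomness, and the theorem determines the constant left open in \eqref{croot}.

\begin{cor}\label{cor1}
For large $n$, the positive integers that are sums of distinct unit fractions with denominators at most $n$ are exactly $1,2,\dots,N(n)$, where
$$N(n)=\Big\lfloor H_n-\Big(\frac12+O(\eta)\Big)\frac{(\log\log n)^2}{\log n}\Big\rfloor.$$
\end{cor}

For sparse sets we obtain the threshold for representing $1$. Let $X$ have Landau's distribution \cite{La}, the stable law with $\EE(e^{iuX})=\exp(-\pi|u|/2-iu\log|u|)$. We write $\gamma$ for Euler's constant.

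\begin{theorem}\label{TH2}
Suppose that $\delta=\delta(n)$ satisfies
$$\delta^{-1}-(\log n-\log\log n+1-\gamma)\to t\in[-\infty,\infty].$$
Then in $B(n,\delta)$ we have
$$\PP(A\text{ represents }1)\to\PP(X>t).$$
The same holds for a uniformly random $k$-element subset of $\{1,\dots,n\}$, with $\delta=k/n$.
\end{theorem}

The theorem of Liu and Sawhney covers $\delta\ge(\log n)^{-1/5+\epsilon}$. No criterion in terms of $R(A)$ that is valid for all sets can reach the threshold, since an example of Pomerance (see \cite{B}) has $R(A)\gg(\log\log n)^2$ and does not represent $1$.

The denominator of $R(S)$ divides the least common multiple of $S$, and we treat its prime powers according to their size. The largest ones cannot be cancelled, and they account for $\Delta$. The intermediate ones are cancelled in decreasing order, as in Croot \cite{C1} and Martin \cite{M}. The small ones are cancelled together by the Fourier method of \cite{C2,B,LS}, applied to a set reserved in advance, as in \cite{CF}. The sharp constant comes from Lemma \ref{inv}, which concerns the inverses modulo $p$ of the integers up to $(\log p)^{1+o(1)}$. We compare it with earlier work in the last section.

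\section{The integers represented by a random set. Proof of Theorem \ref{TH1}}
In this section $n$ is large, $(\log n)^{-2}\le\delta\le1$, and all implied constants are absolute. An event is \emph{likely} if its probability is $1-O(1/\log n)$. We write $e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to $\Z$. The largest prime power dividing $a$ is denoted by $P^*(a)$, with $P^*(1)=1$. We fix the parameters
$$L=\log n,\qquad \ell=\log\log n,\qquad M=\delta^{-1}L\ell^5,\qquad y=n/M,\qquad z=L^7.$$
Note that $L\ell^5\le M\le L^4$ and $\Delta\asymp\delta\ell^2/L$.

\begin{lemma}\label{prob}
Let $V\subset\{1,\dots,n\}$ be fixed.
\begin{enumerate}[(i)]
\item If all elements of $V$ exceed $L^5$, it is likely that $|R(A\cap V)-\delta R(V)|\le\delta/L$.
\item If $0\le u_a\le1$ for $a\in V$, then
$\EE\exp\big(-\sum_{a\in A\cap V}u_a\big)\le\exp\big(-\frac\delta2\sum_{a\in V}u_a\big)$.
\end{enumerate}
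\end{lemma}
\begin{proof}
The variance of $R(A\cap V)$ is at most $\delta\sum_{a\in V}a^{-2}\le2\delta L^{-5}$. By Chebyshev's inequality, (i) fails with probability at most $2/(\delta L^3)\le2/L$. The expectation in (ii) equals $\prod_{a\in V}(1-\delta(1-e^{-u_a}))$, and $1-e^{-u}\ge u/2$ on $[0,1]$.
\end{proof}

We will use (ii) together with the inequality
\begin{equation}\label{cos}
|1-\theta+\theta e(x)|\le\exp(-4\theta\|x\|^2)\qquad(0\le\theta\le1/2).
\end{equation}
It holds because the square of the left side is $1-4\theta(1-\theta)\sin^2\pi x$.

\begin{lemma}\label{mass}
Let $L/2\le K\le L^4$. Let $E(K)$ be the set of $a\le n$ with $P^*(a)>n/K$, and let $E'(K)$ be the set of $a\le n$ with a prime factor larger than $n/K$. It is likely that both $R(A\cap E(K))$ and $R(A\cap E'(K))$ are equal to
$$\frac{\delta\log^2K}{2L}+O\Big(\frac{\delta\ell}L\Big).$$
\end{lemma}
\begin{proof}
Each element of $E'(K)$ is uniquely of the form $pm$ with $p>n/K$ prime. Mertens' theorem gives
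\begin{align*}
R(E'(K))&=\sum_{m\le K}\frac1m\sum_{n/K<p\le n/m}\frac1p\\
&=\sum_{m\le K}\frac{\log(K/m)+O(1)}{mL}=\frac{\log^2K}{2L}+O\Big(\frac\ell L\Big).
\end{align*}
The multiples of the prime powers $p^j>n/K$ with $j\ge2$ add only $O(\ell\sqrt{K/n})$. Now apply Lemma \ref{prob}(i).
\end{proof}

\subsection{Large primes}
\begin{prop}\label{upper}
It is likely that every integer represented by $A$ is at most $R(A)-\Delta+O(\delta\ell/L)$.
\end{prop}
\begin{proof}
Take $K=L/(2\delta)$. Call a prime $p>n/K$ \emph{exceptional} if there is a nonempty set of integers $B\subset[1,K]$ such that $pB\subset A$ and $p$ divides the numerator of $R(B)$. This numerator is at most $K^{K+1}$, so it has at most $K+1$ prime factors larger than $K$. The expected number of exceptional primes is therefore at most
$$(K+1)\sum_B\delta^{|B|}\le(K+1)e^{\delta K}=(K+1)\sqrt n.$$
It is likely that there are at most $n^{2/3}$ of them. In that case their multiples up to $n$ have reciprocal sum at most $K^2n^{-1/3}\le\delta/L$.

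Suppose that $S\subset A$, that $R(S)\in\Z$, and that $S$ contains a multiple of a prime $p>n/K$. Write the set of multiples of $p$ in $S$ as $pB$, with $B\subset[1,K]$. The other terms of $R(S)$ have denominators prime to $p$, hence so does $R(B)/p$. Thus $p$ is exceptional. It follows that
$$R(S)\le R(A)-R(A\cap E'(K))+\delta/L,$$
and Lemma \ref{mass} completes the proof.
\end{proof}
This proves part (i) of Theorem \ref{TH1}.

\subsection{Intermediate prime powers}
We write $\overline m$ for the inverse of $m$ modulo $p$.

\begin{lemma}\label{inv}
Let $Y$ be sufficiently large, and let $p$ be a prime with $\log p\le Y/\log^2Y$. For every $h\not\equiv0\pmod p$ we have
$$\sum_{m\le Y,\ p\nmid m}\Big\|\frac{h\overline m}p\Big\|^2\gg\frac Y{\log^4Y}.$$
\end{lemma}
\begin{proof}
Put $J=2\log Y$. Let $\mathcal D$ be the set of primes $d\le J$ other than $p$, and let $\mathcal L$ be the set of primes in $(Y/(2J),Y/J]$ other than $p$. By the Prime Number Theorem, the product $\Pi$ of the elements of $\mathcal D$ is at least $Y$, and $|\mathcal L|\gg Y/\log^2Y$. Call $\lambda\in\mathcal L$ \emph{good} if
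$$\big\|h\overline{d\lambda}/p\big\|<1/(2J)\qquad\text{for all }d\in\mathcal D.$$
The integers $d\lambda$ are distinct, prime to $p$ and at most $Y$. So if at least half of the elements of $\mathcal L$ are not good, the sum is at least $|\mathcal L|/(8J^2)$, as required.

Suppose instead that more than half are good. For a good $\lambda$ and $d\in\mathcal D$, choose $r_{d,\lambda}\equiv h\overline{d\lambda}\pmod p$ with $|r_{d,\lambda}|<p/(2J)$. The integer $dr_{d,\lambda}$ is congruent to $h\overline\lambda$ and lies in $(-p/2,p/2)$. Hence it does not depend on $d$, and so it is divisible by $\Pi$. Multiplying it by $\lambda$ gives a multiple $x_\lambda$ of $\lambda$ with
$$x_\lambda\equiv h\pmod p,\qquad x_\lambda\equiv0\pmod\Pi,\qquad|x_\lambda|<pY/2\le p\Pi/2.$$
At most one integer satisfies these three conditions, and it is not zero. Thus a single nonzero integer of absolute value less than $pY$ is divisible by every good $\lambda$. Taking logarithms, we get $\log(pY)\gg Y/\log Y$, which contradicts the hypothesis.
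\end{proof}

For each prime power $q=p^j\in(z,y]$, let $w_q$ be the largest integer prime to $p$ that does not exceed $\min(L^2,y/q)$. Then $w_q\ge\frac13\min(L^2,y/q)$. Define
$$F_q=\{qw_qm:\ 1\le m\le M,\ p\nmid m\},\qquad F=\bigcup_{z<q\le y}F_q.$$
These sets lie in $\{1,\dots,n\}$. Since $w_qm\le L^6<z$, we have $P^*(a)=q$ for all $a\in F_q$, so the sets $F_q$ are disjoint.

\begin{prop}\label{middle}
It is likely that $R(A\cap F)\ll\delta\ell/L$ and that the following holds. For every rational $\rho$ whose denominator divides $\lcm\{m:m\le y\}$, there is $U\subset A\cap F$ such that the denominator of $\rho-R(U)$ divides $\lcm\{m:m\le z\}$.
\end{prop}
\begin{proof}
Summing over prime powers, we have
$$R(F)\ll\sum_{z<q\le y}\frac\ell{qw_q}\ll\ell\sum_{q\le y}\Big(\frac1{qL^2}+\frac1y\Big)\ll\frac\ell L.$$
The first claim follows from Lemma \ref{prob}(i).

For $q=p^j\in(z,y]$ let $B_q=\{m\le M:\ p\nmid m,\ qw_qm\in A\}$. The proportion of subsets $B\subset B_q$ with $\sum_{m\in B}\overline m\equiv c\pmod p$ is
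\begin{equation}\label{count}
\frac1p\sum_{h=0}^{p-1}e(-hc/p)\prod_{m\in B_q}\frac{1+e(h\overline m/p)}2.
\end{equation}
By \eqref{cos} it is positive for every $c$, provided that
$$W_q:=\sum_{h=1}^{p-1}\exp\Big(-2\sum_{m\in B_q}\|h\overline m/p\|^2\Big)<1.$$
We have $\log p\le L\le M/\log^2M$ and $\delta M/\log^4M\gg L\ell$. Lemmas \ref{prob}(ii) and \ref{inv} therefore give $\EE(W_q)\le n^{-2}$. So it is likely that $W_q<1$ for all $q$ at once, and we assume this.

We now go through the prime powers $q=p^j\in(z,y]$ in decreasing order. When we reach $q$, no prime power larger than $q$ divides the denominator of the current $\rho$. Hence $q\rho$ has a residue modulo $p$. Choose $B\subset B_q$ with $\sum_{m\in B}\overline m\equiv w_qq\rho\pmod p$, and replace $\rho$ by $\rho-R(qw_qB)$. The new denominator is not divisible by $q$. The powers of other primes that we may have introduced are at most $L^6<z$. So the process continues, and we take for $U$ the union of the sets $qw_qB$.
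\end{proof}

\subsection{Small prime powers}
Let $\cQ$ consist of the largest power not exceeding $z$ of each prime $p\le z$, and put
$$Q=\prod_{q\in\cQ}q=\lcm\{m:m\le z\}.$$
Let $\cP\subset\cQ$ be the set of primes in $(z/2,z]$. For $q\in\cQ$, let $D_q$ be the set of products $qp_1\cdots p_5$ in which the $p_i$ are distinct elements of $\cP\setminus\{q\}$. Put $D=\bigcup_{q\in\cQ}D_q$.

Every $a\in D$ divides $Q$, satisfies $(z/2)^5\le a\le z^6$, and belongs to at most six of the sets $D_q$. Since $|\cP|\asymp z/\log z$, we also have
\begin{equation}\label{D}
|D_q|\gg(z/\ell)^5,\qquad \ell^{-6}\ll R(D)\ll\ell^{-5}\log\ell.
\end{equation}
The lower bound for $R(D)$ comes from the products of six primes of $\cP$. Set $H=(z/2)^4/3$.

\begin{lemma}\label{minor}
To each class $h$ modulo $Q$ one can attach a set $T\subset\cQ$ such that $h$ is within distance $H$ of a multiple of $Q/\prod_{q\in T}q$, and
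$$\sum_{a\in D}\|h/a\|^2\gg|T|\,z\,\ell^{-5}.$$
\end{lemma}
\begin{proof}
Call $a\in D$ \emph{close} if it has a multiple in $I=[h-H,h+H]$. If $a$ is not close, then $\|h/a\|\ge H/z^6\gg z^{-2}$. Let $T$ be the set of $q\in\cQ$ for which more than a quarter of the elements of $D_q$ are not close. The lower bound then follows from \eqref{D}.

Let $q\in\cQ\setminus T$. By averaging, there is a product $c$ of four distinct primes of $\cP\setminus\{q\}$ such that $qcp$ is close for at least $\frac34(|\cP|-5)\ge\frac23|\cP|$ primes $p\in\cP$. As $c>2H$, the interval $I$ contains only one multiple $x_q$ of $c$. So $x_q$ is divisible by $q$ and by at least two thirds of the primes in $\cP$.

For $q,q'\in\cQ\setminus T$, the difference $x_q-x_{q'}$ is divisible by at least $|\cP|/3\ge4$ primes of $\cP$. Its absolute value is at most $2H$, so it is zero. The common value of the $x_q$ is the required multiple. If $T=\cQ$ we may take $h$ itself.
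\end{proof}

\begin{prop}\label{small}
It is likely that $A\cap D$ represents every $\rho\in Q^{-1}\Z$ with $\delta/L\le\rho\le\delta/\ell^7$.
\end{prop}
\begin{proof}
Write $D'=A\cap D$. By \eqref{D} and Lemma \ref{prob}(i), it is likely that $2\delta/\ell^7\le R(D')<1$. Let
$$W=\sum_h\exp\Big(-4L^{-3}\sum_{a\in D'}\|h/a\|^2\Big),$$
where $h$ runs over the classes modulo $Q$ with no representative in $[-H,H]$. For these classes the set $T$ of Lemma \ref{minor} is not empty. There are at most $z^j$ sets $T$ of size $j$, and each is attached to at most $(2H+1)z^j$ classes. Since $\delta L^{-3}z\ell^{-5}\ge L^2\ell^{-5}$, Lemma \ref{prob}(ii) shows that each such class contributes at most $n^{-j}$ to $\EE(W)$. Hence
$$\EE(W)\le(2H+1)\sum_{j\ge1}z^{2j}n^{-j}\ll z^6/n,$$
and it is likely that $W\le1/2$.

Fix a set $A$ with these two properties, and let $\rho$ be as in the statement. Put $\theta=\rho/R(D')$, so that $L^{-3}\le\theta\le1/2$. Form $U\subset D'$ by keeping each element independently with probability $\theta$. Since $R(U)-\rho\in Q^{-1}\Z$, we have
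$$Q\,\PP(R(U)-\rho\in\Z)=\sum_{h\bmod Q}\phi(h),\qquad\phi(h)=e(-h\rho)\prod_{a\in D'}(1-\theta+\theta e(h/a)).$$
By \eqref{cos}, the classes counted in $W$ contribute at most $1/2$ in absolute value.

For $|h|\le H$ we have $|h/a|\le1/z$ for all $a\in D'$. Put $V_h=\theta\sum_{a\in D'}(h/a)^2$. If $V_h>L$, then $|\phi(h)|\le n^{-4}$ by \eqref{cos}. If $V_h\le L$, we use the expansion
$$\log(1-\theta+\theta e(x))=2\pi i\theta x-2\pi^2\theta(1-\theta)x^2+O(\theta|x|^3).$$
The linear terms cancel the factor $e(-h\rho)$, by the choice of $\theta$. So the argument of $\phi(h)$ is $O(V_h/z)=o(1)$, and $\phi(h)$ has positive real part. As $\phi(0)=1$, we conclude that
$$Q\,\PP(R(U)-\rho\in\Z)\ge1-\tfrac12-2Hn^{-4}>0.$$
Both $R(U)$ and $\rho$ lie in $[0,1)$, so some $U$ has $R(U)=\rho$.
\end{proof}

\subsection{Construction of the representation}
We now prove part (ii). Put $E=E(M)$. The sets $E$, $F$ and $D$ are disjoint, because on them $P^*$ takes values in $(y,n]$, $(z,y]$ and $[1,z]$ respectively. Define
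$$G=A\setminus(E\cup F\cup D),\qquad b=R(A\cap F)+\delta/L.$$
We assume the conclusions of Lemma \ref{mass} for $K=M$ and of Propositions \ref{middle} and \ref{small}. We also assume that
\begin{equation}\label{G}
R(G\cap(\sqrt n,n])\ge\delta L/3,\qquad A\cap[1,3/(\delta L))=\emptyset.
\end{equation}
The first of these events is likely by Lemma \ref{prob}(i), as $R(E\cup F\cup D)=o(1)$. The second fails with probability at most $3/L$.

Since $\log M=\log(\delta^{-1}L)+5\log\ell$, we have $R(A\cap E)+b=(1+O(\eta))\Delta$. So it is enough to represent every integer $r$ with
$$1\le r\le R(A)-R(A\cap E)-b.$$
We start from $S=A\setminus E$ and delete elements until the excess $\rho=R(S)-r$ vanishes. Initially $\rho\ge b$.

First we go through $G$ in increasing order, deleting an element whenever this leaves $\rho\ge b$. Some element is kept, because $R(F\cup D)<1\le r$. Let $a_0$ be the largest one. When we reached $a_0$ the excess was less than $b+1/a_0$, and all the later elements of $G$ were then deleted. Hence $R(G\cap(a_0,n])<1/a_0$. By \eqref{G} this forces $a_0>\sqrt n$, so at the end of this step
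$$b\le\rho<b+n^{-1/2}.$$

Since $S$ does not meet $E$, the denominator of $\rho$ divides $\lcm\{m:m\le y\}$. Next we delete the subset of $A\cap F$ given by Proposition \ref{middle}. This lowers $\rho$ by at most $R(A\cap F)$, and leaves
$$\rho\in Q^{-1}\Z,\qquad\delta/L\le\rho\ll\delta\ell/L.$$
Finally we delete a subset of $A\cap D$ with reciprocal sum $\rho$, which exists by Proposition \ref{small}. The remaining set has $R(S)=r$. This completes the proof of Theorem \ref{TH1}.

\section{The threshold for representing $1$. Proof of Theorem \ref{TH2}}
We keep the notation $L=\log n$ and $\ell=\log\log n$. The following is a standard computation of a stable limit.

\begin{lemma}\label{landau}
If $\delta\to0$ and $\delta n\to\infty$, then in $B(n,\delta)$ the variable
$$X_n=\delta^{-1}R(A)-\log(\delta n)-1+\gamma$$
converges in distribution to $X$.
\end{lemma}
\begin{proof}
Fix $u\ne0$ and put $g(x)=e^{iu/x}-1$. Then $|g(x)|\le\min(2,|u|/x)$ and $|g'(x)|\le|u|/x^2$. The first bound gives
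$$\EE(e^{iuR(A)/\delta})=\prod_{a\le n}(1+\delta g(\delta a))=\exp\Big(\delta\sum_{a\le n}g(\delta a)+O_u(\delta)\Big).$$
Using the first bound for $x\le\sqrt\delta$ and the second for $x>\sqrt\delta$, we may replace the Riemann sum, with an error $O_u(\sqrt\delta)$, by
$$\int_0^{\delta n}g(x)\,dx=\int_{1/(\delta n)}^\infty\frac{e^{iuv}-1}{v^2}\,dv.$$
The real part of this integral tends to $-\pi|u|/2$. For the imaginary part we integrate by parts and use $\int_\epsilon^\infty v^{-1}\cos v\,dv=-\gamma-\log\epsilon+o(1)$ as $\epsilon\to0$. The result is
$$u\big(\log(\delta n)+1-\gamma-\log|u|\big)+o(1).$$
Thus $\EE(e^{iuX_n})\to\EE(e^{iuX})$, and L\'evy's continuity theorem applies.
\end{proof}

To prove Theorem \ref{TH2}, suppose first that $t$ is finite. Then $\delta\sim1/L$, and Theorem \ref{TH1} gives
$$\PP(R(A)\ge1+2\Delta)-o(1)\le\PP(A\text{ represents }1)\le\PP(R(A)\ge1).$$
We have $\log(\delta n)=L-\ell+o(1)$ and $\Delta/\delta=o(1)$. So each of the outer events has the form $X_n\ge t+o(1)$. The distribution of $X$ is continuous, because its characteristic function is integrable. By Lemma \ref{landau}, both probabilities tend to $\PP(X>t)$.

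The property of representing $1$ is preserved by adding elements, so its probability increases with $\delta$. The cases $t=\pm\infty$ follow by comparison with finite values of $t$.

\subsection{Sets of a given size}
Let $f(k)$ be the proportion of $k$-element subsets of $\{1,\dots,n\}$ that represent $1$. This function is nondecreasing, so again we may assume that $t$ is finite. Then $k\sim n/L$. The densities $\delta_\pm=(k\pm n^{2/3})/n$ satisfy $\delta_\pm^{-1}=n/k+o(1)$, so in both models $B(n,\delta_\pm)$ the probability of representing $1$ tends to $\PP(X>t)$.

By Chebyshev's inequality, with probability $1-o(1)$ we have $|A|\le k$ in $B(n,\delta_-)$ and $|A|\ge k$ in $B(n,\delta_+)$. Conditioning on $|A|$, we see that the probability of representing $1$ is at most $f(k)+o(1)$ in the first model and at least $f(k)-o(1)$ in the second. Hence $f(k)\to\PP(X>t)$.

\section{The question of Erd\H{o}s and Graham}
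The lower bound for $c_n$ in \eqref{croot} reflects the fact that primes much larger than $n/\log n$ cannot divide a denominator in a representation of an integer. Croot \cite{C1} expected this to be the only significant loss, so that $c_n\to1/2$. Yokota \cite{Y} later replaced $9/2$ by $\pi^2/3$ in the count of represented integers.

Corollary \ref{cor1} confirms Croot's expectation. Indeed, in $B(n,1)$ every event has probability $0$ or $1$, so both parts of Theorem \ref{TH1} hold for $A=\{1,\dots,n\}$ when $n$ is large. At most one integer lies between the two bounds. Therefore the represented positive integers form an initial segment, and its endpoint has the stated form.

We can also fix the integer and ask how large the denominators must be. Since $H_n=\log n+\gamma+O(1/n)$, applying Corollary \ref{cor1} with $\log n=r+O(1)$ gives the following.

\begin{cor}
For a large integer $r$, the least $n$ such that $\{1,\dots,n\}$ represents $r$ satisfies
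$$\log n=r-\gamma+\frac{\log^2r}{2r}+O\Big(\frac{\log r\,\log\log r}r\Big).$$
\end{cor}

The constant $9/2$ in \eqref{croot} has a modular origin. Croot shows that every residue class modulo a large prime $p$ is a sum of inverses of distinct integers up to $(\log p)^{3+\epsilon}$. By Lemma \ref{mass}, an exponent $\kappa$ in such a statement corresponds to the constant $\kappa^2/2$. Lemma \ref{inv} gives $\kappa=1+o(1)$.

\begin{cor}
There is an absolute constant $C'$ such that, for every large prime $p$, each residue class modulo $p$ has the form $\sum_{m\in B}\overline m$ for a set $B$ of positive integers not exceeding $C'\log p\,(\log\log p)^4$.
\end{cor}
\begin{proof}
Take $Y=C'\log p\,(\log\log p)^4$ and use \eqref{count} with the integers up to $Y$ in place of $B_q$. If $C'$ is large, then by \eqref{cos} and Lemma \ref{inv} each product with $h\ne0$ has absolute value less than $1/p$. So the term $h=0$ dominates.
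\end{proof}

This is best possible apart from the power of $\log\log p$, since a set with fewer than $\log p/\log2$ elements has fewer than $p$ subsets.

\end{document}
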